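# Odd cycles maximize the sum of the extreme eigenvalues at large odd girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an $n$-vertex graph with adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ and no odd cycle of length less than $k$. We prove that, for every sufficiently large odd $k$,
$$\lambda_1+\lambda_n\le \frac{2n}{k}\Big(1-\cos\frac\pi k\Big),$$
with equality exactly for the balanced blow-ups of $C_k$. The same holds for the least signless Laplacian eigenvalue. The best previous bound on $\lambda_1+\lambda_n$ was $O(nk^{-3}\log^2k)$.

## 1. Introduction

For odd $k$, let $\gamma_k$ be the supremum of $(\lambda_1+\lambda_n)/n$ over all graphs of odd girth at least $k$. Let $\beta_k$ be the corresponding supremum of $q_{\min}/n$, where $q_{\min}$ is the least signless Laplacian eigenvalue. For regular graphs, $q_{\min}=\lambda_1+\lambda_n$. Put
$$\mu=\mu_k=2-2\cos(\pi/k)=4\sin^2\frac{\pi}{2k}.$$
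The cycle $C_k$ shows that $\gamma_k,\beta_k\ge\mu_k/k=(\pi^2+o(1))k^{-3}$.

### Previous results

- Abiad, Taranchuk and van Veluw [1] proved $\gamma_k=O(k^{-1})$ and asked for the order of magnitude of $\gamma_k$.
- Yip [7] proved $\gamma_k=O(k^{-3}\log^3k)$. His proof bounds a relaxation $\gamma_k'\ge\gamma_k$, in which the spectrum is replaced by any real list with $\sum\lambda_i^2\le n\lambda_1$ and $\sum\lambda_i^j=0$ for odd $j<k$. He asked whether $\gamma_k=\Theta(\gamma_k')$.
- Wang [6] proved $\gamma_k'=\Theta(k^{-3}\log^2k)$ and $\gamma_k\le(10/7+o(1))k^{-3}\log^2k$. To my knowledge this is the best previous general bound. For *regular* graphs Wang proved $(\lambda_1+\lambda_n)/n\le12/((k-1)(k-2)(k-3))$. The order of $\gamma_k$ was left open.
- For the signless Laplacian, Zhou [8] proved $\beta_7\le0.0569$, and Cai, Chen and Zhang [2] proved $\beta_5=7/50$. The question for large odd girth was raised by Abiad, Kumar and Pragada (see [6, 8]).

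### New results

A *blow-up* of a graph replaces its vertices by nonempty independent sets and its edges by complete bipartite graphs. It is *balanced* if these sets have equal size.

**Theorem 1.** *There is an absolute constant $k_0$ such that, for every odd $k\ge k_0$, every $n$-vertex graph $G$ of odd girth at least $k$ satisfies*
$$\lambda_1+\lambda_n\le\frac{\mu_k}{k}\,n\qquad\text{and}\qquad q_{\min}\le\frac{\mu_k}{k}\,n.$$
*In each inequality, equality holds if and only if $G$ is a balanced blow-up of $C_k$. In particular,*
$$\gamma_k=\beta_k=\frac2k\Big(1-\cos\frac\pi k\Big).$$

Some lower bound on $k$ is necessary: the Higman–Sims graph beats $C_5$, and the folded 7-cube beats $C_7$ (see [1]). I have not computed $k_0$. The following bound is explicit, has a short proof, and already gives the sharp asymptotic constant $\pi^2$.

**Theorem 2.** *For every odd $k\ge3$ we have $\gamma_k\le\beta_k$. For every odd $k\ge7$,*
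$$\gamma_k\le\beta_k\le\frac{\pi^2}{(k-2)\,(k-2-\sqrt2\,\pi)^2}.$$

These theorems solve the problem of [1]. Together with Wang's lower bound on $\gamma'_k$, they also answer Yip's question in the negative.

The inequality $\gamma_k\le\beta_k$ has a consequence for triangle-free graphs as well. The computer-assisted Theorem 1 of [2] states that $q_{\min}\le7n/50$ for every triangle-free graph. The Higman–Sims graph has $n=100$, $\lambda_1=22$ and $\lambda_n=-8$. This gives the following.

**Corollary 3.** $\gamma_5=7/50$.

For graphs that need not be regular, the previous bound was Csikvári's $3-2\sqrt2\approx0.1716$ [4], slightly improved in [7]. Corollary 3 is the only result here that depends on [2]. The proofs of Theorems 1 and 2 are self-contained.

### Method

Section 2 reduces the adjacency problem to a vertex-weighted signless Laplacian problem. It does so by maximizing a quadratic form over a simplex, in the manner of Motzkin and Straus [5].

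Section 3 gives the edges degree-dependent lengths and takes a shortest odd cycle. The test vector is the first Fourier coefficient of the distances to that cycle. Fourier coefficients of distance functions are also used in work on Gromov's filling area problem; see [3].

Section 4 shows that an extremal graph is close to a blown-up cycle. Sections 5 and 6 make this exact.

## 2. Reduction to weighted graphs

A *weighted graph* $(G,z)$ is a graph $G=(V,E)$ with weights $z_v>0$. Write $z(X)=\sum_{v\in X}z_v$, and call $d_v=z(N(v))$ the *degree* of $v$. For $f:V\to\mathbb C$ define
$$Q(f)=\sum_{uv\in E}z_uz_v|f_u+f_v|^2,\qquad\|f\|^2=\sum_vz_v|f_v|^2,\qquad q(G,z)=\min_{f\ne0}\frac{Q(f)}{\|f\|^2}.$$
Real and complex $f$ give the same minimum. We have $q(G,sz)=s\,q(G,z)$ for $s>0$, and $q(G,\mathbf 1)=q_{\min}(G)$.

**Lemma 4.** *Let $G$ have $n$ vertices and $\lambda_1+\lambda_n>0$. Then $G$ has an induced subgraph $H$, with weights $z$ of total $1$, such that $q(H,z)\ge(\lambda_1+\lambda_n)/n$. The inequality is strict if $G$ is not regular.*

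*Proof.* Let $A$ be the adjacency matrix. Let $z$ maximize $z^{\mathsf T}(A+\lambda_nI)z$ over nonnegative vectors with sum $1$, and call the maximum $M$. If $x$ is a nonnegative unit eigenvector for $\lambda_1$, then
$$M\ge\frac{\lambda_1+\lambda_n}{(\sum_v x_v)^2}\ge\frac{\lambda_1+\lambda_n}{n}.$$
The last inequality is strict unless $x$ is constant, in which case $G$ is regular.

Let $H$ be induced on the support of $z$. The Lagrange conditions give $d_v+\lambda_nz_v=M$ for every $v\in V(H)$. For real $f$ on $V(H)$, put $y_v=z_vf_v$, extended by zero to $V(G)$. Then
$$Q(f)=\sum_vz_vd_vf_v^2+y^{\mathsf T}Ay=M\|f\|^2+y^{\mathsf T}(A-\lambda_nI)y\ge M\|f\|^2.\qquad\square$$

The rest of the paper proves the following weighted statement.

**Theorem 5.** *Let $k\ge7$ be odd. Let $(G,z)$ be a weighted graph of odd girth at least $k$, normalized so that $z(V)=k$, and write $q=q(G,z)$.*

*(a) We have $\displaystyle\frac qk\le\frac{\pi^2}{(k-2)(k-2-\sqrt2\pi)^2}$.*

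*(b) If $k$ is sufficiently large and $q\ge\mu$, then $q=\mu$ and $G$ is a blow-up of $C_k$ in which every class has weight $1$.*

*Deduction of Theorem 2.* Suppose $(H,z)$ has integer weights, and let $H'$ be the blow-up with class sizes $z_v$. Given $f$ on $H'$, choose independently a uniformly random vertex from each class. This gives a random function $g$ on $H$ with
$$\mathbb E\,Q(g)=\sum_{xy\in E(H')}|f_x+f_y|^2,\qquad \mathbb E\|g\|^2=\sum_{x\in V(H')}|f_x|^2.$$
Hence $q(H,z)\le q_{\min}(H')$. Blow-ups preserve odd girth, so $q(H,z)\le\beta_k\,z(V(H))$ whenever $H$ has odd girth at least $k$. By scaling and continuity this holds for all positive weights. Lemma 4 now gives $\gamma_k\le\beta_k$. Theorem 5(a) with constant weights bounds $\beta_k$. $\square$

*Deduction of Theorem 1.* The balanced blow-up of $C_k$ with classes of size $s$ is regular, with $\lambda_1=2s$ and $\lambda_n=-2s\cos(\pi/k)$. It therefore attains both bounds. The remaining assertions about $q_{\min}$ are Theorem 5(b) with constant weights.

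Suppose $\lambda_1+\lambda_n\ge\mu n/k$. If $G$ were not regular, Lemma 4 and rescaling would give a weighted graph of total weight $k$ with $q>\mu$, contrary to Theorem 5(b). So $G$ is regular, and $\lambda_1+\lambda_n=q_{\min}$. $\square$

## 3. The asymptotically sharp bound

Every odd closed walk contains an odd cycle. Thus, in a graph of odd girth at least $k$, every closed walk with fewer than $k$ edges is even. We write $\operatorname{dist}$ for the usual graph distance.

The *bipartite double cover* $\widetilde G$ has vertices $(v,\pm)$, and edges $(u,+)(v,-)$ and $(u,-)(v,+)$ for each $uv\in E$. Changing the sign is an involution, denoted $x\mapsto\bar x$.

**Lemma 6.** *Give the edges of a nonbipartite graph $G$ positive lengths $\ell_e$. Let $C$ be an odd cycle of least total length $S$. There is $F:V\to\mathbb C$ with $|F|\le1$ everywhere, $|F|=1$ on $C$, and*
$$|F_u+F_v|\le2\sin\Big(\frac12\min\Big\{\frac{\pi\ell_{uv}}S,\pi\Big\}\Big)\le\frac{\pi\ell_{uv}}S\qquad(uv\in E).$$

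*Proof.* Scale so that $S=\pi$. We may assume that $G$ is connected, since we can put $F=0$ on the other components. Regard the edges of $\widetilde G$ as intervals of the given lengths, and let $\rho$ be the resulting path metric.

For a vertex $x$ we have $\rho(x,\bar x)\ge\pi$, because a path from $x$ to $\bar x$ projects to an odd closed walk. The same holds when $x$ is interior to an edge $ab$. Indeed, suppose a shortest path to $\bar x$ leaves through $a$. Either it passes through $\bar a$, or it enters $\bar a\bar b$ through $\bar b$ and has length at least $\rho(a,\bar b)+\ell_{ab}$. In both cases its length is at least $\rho(a,\bar a)$.

The cycle $C$ lifts to a unit-speed closed curve $\Gamma:\mathbb R/2\pi\mathbb Z\to\widetilde G$ with $\Gamma(\theta+\pi)=\overline{\Gamma(\theta)}$. By the previous paragraph, its arcs of length $\pi$ are shortest paths. Hence $\rho(\Gamma(\theta),\Gamma(\theta'))=|\theta-\theta'|$ whenever $|\theta-\theta'|\le\pi$. Define
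$$\Phi(x)=-\frac14\int_0^{2\pi}\rho(x,\Gamma(\theta))\,e^{i\theta}\,d\theta.$$
Then $\Phi(\bar x)=-\Phi(x)$. Also $\Phi(\Gamma(\theta))=e^{i\theta}$, since $\int_{-\pi}^{\pi}|t|e^{it}\,dt=-4$.

Fix points $x,y$. The function $\psi(\theta)=\rho(x,\Gamma(\theta))-\rho(y,\Gamma(\theta))$ is $2\pi$-periodic and $2$-Lipschitz, and $|\psi|\le\rho(x,y)$. So for every $\theta_0$ and $0\le t\le\pi$,
$$\psi(\theta_0+t)-\psi(\theta_0-t)\le\min\{2\rho(x,y),\,4t,\,4(\pi-t)\}.$$
For a suitable phase $\theta_0$ we obtain
$$\begin{aligned}|\Phi(x)-\Phi(y)|&=\frac14\int_0^\pi\big(\psi(\theta_0+t)-\psi(\theta_0-t)\big)\sin t\,dt\\&\le\int_0^{\pi/2}\min\{\rho(x,y),2t\}\sin t\,dt=2\sin\frac{\min\{\rho(x,y),\pi\}}2.\end{aligned}$$
Taking $y=\bar x$ gives $|\Phi|\le1$. Put $F_v=\Phi(v,+)$. Then $F_u+F_v=\Phi(u,+)-\Phi(v,-)$, and the lemma follows. $\square$

This cycle need not have the fewest edges, so a vertex may have many neighbours on it. The next lemma deals with that.

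**Lemma 7.** *Let $C$ be any odd cycle in a graph of odd girth at least $k$. There is a set $\mathcal E$ of $k-2$ edges of $C$ such that, for every vertex $x$:*

*(i) $\sum_{e\in\mathcal E}|e\cap N(x)|\le4$;*

*(ii) at most $12$ edges of $\mathcal E$ have an end within distance $2$ of $x$.*

*Proof.* Among the subpaths of $C$ that have an odd number of edges and whose ends have a common neighbour, choose one, $P=v_0\dots v_t$, with fewest edges. Such subpaths exist: delete one vertex from $C$.

Lift $P$ to a path $\widetilde P=\tilde v_0\dots\tilde v_t$ in $\widetilde G$. In the component of $\tilde v_0$, define the *level* of a vertex to be its graph distance from $\tilde v_0$. Levels of adjacent vertices differ by exactly $1$.

Any walk from $\tilde v_0$ to $\tilde v_t$ is odd, and its projection can be closed with two more edges. So $\tilde v_t$ has level at least $k-2$. For each $1\le i\le k-2$, select an edge of $\widetilde P$ joining levels $i-1$ and $i$. Let $\mathcal E$ consist of the projections of these edges.

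Each level contains at most two ends of selected edges, counted with multiplicity. Hence each lift of $x$ is adjacent to at most four such ends. This proves (i) unless both lifts of $x$ have neighbours on $\widetilde P$.

In that case $x$ has two neighbours at odd distance along $P$. By minimality they are $v_0$ and $v_t$. A third neighbour on $P$ would be at odd distance from one of these, again contradicting minimality. So the sum in (i) is at most $2$.

For (ii), each lift of $x$ is within distance $2$ of at most five consecutive levels, and these meet at most six selected edges. $\square$

*Proof of Theorem 5(a).* We may assume $q>0$. Then $G$ is nonbipartite and has no isolated vertex. Put
$$\ell_{uv}=\frac2{\sqrt{d_u+d_v}}.$$
We have $\ell_{uv}^2\le1/d_u+1/d_v$ and $\ell_{uv}^2\le4/d_u$. Therefore every $Y\subseteq V$ satisfies
$$\sum_{uv\in E,\ u,v\in Y}z_uz_v\ell_{uv}^2\le z(Y),\qquad\sum_{uv\in E\text{ meeting }Y}z_uz_v\ell_{uv}^2\le4z(Y).\tag{1}$$

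Take $C,S,F$ from Lemma 6 and $\mathcal E$ from Lemma 7. Write
$$\sigma=\frac\pi S,\qquad r_x=|F_x|,\qquad\kappa_x=\frac14\sum_{e\in\mathcal E}|e\cap N(x)|\in[0,1],\qquad K=\sum_xz_x\kappa_x.$$
By (1),
$$Q(F)\le\sigma^2\sum_{uv\in E}z_uz_v\ell_{uv}^2\le\sigma^2k.\tag{2}$$
By convexity,
$$K=\sum_{uv\in\mathcal E}\frac{d_u+d_v}4=\sum_{e\in\mathcal E}\ell_e^{-2}\ge\frac{(k-2)^3}{S^2}.\tag{3}$$

If $x$ is adjacent to $u\in C$, then $0\le1-r_x\le|F_u+F_x|\le2\sigma/\sqrt{d_u}$. Consequently
$$\sum_xz_x\kappa_x(1-r_x)^2\le\frac14\sum_{e\in\mathcal E}\sum_{u\in e}d_u\cdot\frac{4\sigma^2}{d_u}=2(k-2)\sigma^2.$$
Minkowski's inequality and (3) give
$$\|F\|\ge\Big(\sum_xz_x\kappa_xr_x^2\Big)^{1/2}\ge\sqrt K-\sigma\sqrt{2(k-2)}\ge\frac{\sigma\sqrt{k-2}}\pi\,(k-2-\sqrt2\pi).\tag{4}$$
The last expression is positive for $k\ge7$. Now use $q\le Q(F)/\|F\|^2$ with (2) and (4). $\square$

This completes the proof of Theorem 2.

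## 4. Stability

From now on $k$ is sufficiently large, $z(V)=k$ and $q\ge\mu$. All implied constants are absolute, and $o(1)$ refers to $k\to\infty$, uniformly in $(G,z)$. We keep the notation of the preceding proof. Let $m$ be the number of edges of $C$.

**Proposition 8.** *The following hold.*

*(P1) Every degree is $O(1)$.*

*(P2) The nonnegative even integer $b:=m-k$ is $O(1)$.*

*(P3) The vertices with fewer than two neighbours on $C$ have total weight $O(1)$.*

*(P4) Every vertex is within distance $D:=\lfloor k^{3/4}\rfloor$ of $C$.*

*Proof.* **Step 1: $S=k+O(1)$ and $K=k+O(1)$.** Put $w=(k/S)^2$, so that $\sigma^2/\mu=w(1+O(k^{-2}))$. By (2),
$$\|F\|^2\le Q(F)/\mu\le\sigma^2k/\mu=wk\,(1+O(k^{-2})).$$
The last term of (4) is $\sqrt{wk}\,(1-O(1/k))$, and $\sigma\sqrt{2(k-2)}=O(\sqrt{wk}/k)$. So all these inequalities are tight up to a factor $1+O(1/k)$. That is,
$$K,\quad\sum_xz_x\kappa_xr_x^2,\quad\|F\|^2\quad\text{all equal }wk+O(w),\qquad\text{and}\qquad Q(F)=\sigma^2(k-O(1)).\tag{5}$$
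Since $K\le k$, we get $w\le1+O(1/k)$. We need the matching lower bound on $w$.

By (5), both $\sum z_x\kappa_x(1-r_x^2)$ and $\sum z_x(1-\kappa_x)r_x^2$ are $O(w)$. Since $r^2(1-r^2)\le\kappa(1-r^2)+(1-\kappa)r^2$ for $r,\kappa\in[0,1]$, we also have $\sum z_xr_x^2(1-r_x^2)=O(w)$.

Let $Y_0=\{x:r_x\le1/5\}$, $Y_1=\{x:r_x\ge4/5\}$ and $Y_*=V\setminus(Y_0\cup Y_1)$. The preceding estimates give
$$z(Y_*)=O(w),\qquad\sum_{x\in Y_1}z_xr_x^2\ge z(Y_1)-O(w),\qquad z(Y_1)\ge K-O(w)\ge\frac{wk}2.\tag{6}$$

By (2) and (5),
$$\sum_{uv\in E}z_uz_v\big(\sigma^2\ell_{uv}^2-|F_u+F_v|^2\big)=O(\sigma^2),$$
and every summand is nonnegative. On an edge between $Y_0$ and $Y_1$ we have $|F_u+F_v|\ge3/5$. The sine bound of Lemma 6 then gives
$$\sigma\ell_{uv}\ge2\arcsin(|F_u+F_v|/2)\ge1.01\,|F_u+F_v|.$$
So these edges contribute $O(\sigma^2)$ to $Q(F)$. By (1) and (6), so do the edges meeting $Y_*$.

Let $\chi$ equal $0$ on $[0,1/5]$, equal $1$ on $[4/5,1]$, and be linear in between. Put $F'_x=\chi(r_x)F_x$. The map $y\mapsto\chi(|y|)y$ is odd and $O(1)$-Lipschitz on the unit disc, so $|F'_u+F'_v|=O(|F_u+F_v|)$.

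Edges inside $Y_0$ contribute nothing to $Q(F')$. Edges inside $Y_1$ contribute at most $\sigma^2z(Y_1)$, by (1). All other edges contribute $O(\sigma^2)$. Therefore
$$\mu\big(z(Y_1)-O(w)\big)\le\mu\|F'\|^2\le Q(F')\le\sigma^2\big(z(Y_1)+O(1)\big).$$
Dividing by $\mu$ gives $(1-w)z(Y_1)\le O(w)$. By (6), $1-w\le O(1/k)$. Thus $w=1+O(1/k)$, which proves Step 1.

**Step 2: (P1)–(P3).** If $\kappa_x<1$ then $\kappa_x\le3/4$. So the vertices with $\kappa_x<1$ have weight at most $4(k-K)=O(1)$. A vertex with $\kappa_x=1$ has at least two neighbours on $C$. This proves (P3).

Next, by (3) and Step 1,
$$\sum_{e\in\mathcal E}(\ell_e^{-2}+2\ell_e-3)+2\sum_{e\in E(C)\setminus\mathcal E}\ell_e=K+2S-3(k-2)=O(1).\tag{7}$$
Every summand is nonnegative, by the AM–GM inequality. Hence $\ell_e^{-2}=O(1)$ for $e\in\mathcal E$, so the ends of these edges have degree $O(1)$.

Let $v$ be any vertex. Each neighbour $x$ of $v$ either has $\kappa_x=0$, or is adjacent to an end of one of the at most $12$ edges given by Lemma 7(ii) for $v$. This proves (P1).

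By (P1), all edge lengths are bounded below by a positive constant. So (7) gives $|E(C)\setminus\mathcal E|=O(1)$, which is (P2).

**Step 3: (P4).** This is a ball-growing argument. Suppose $\operatorname{dist}(v,C)>D$, possibly infinite. Let $s_j$ be the weight of the layer at distance $j$ from $v$, and put $M_j=s_0+\dots+s_j$.

By (P3), $M_{D-1}=O(1)$. Testing $Q$ on the indicator of $v$ gives $M_1\ge d_v\ge\mu$. No edge lies within a layer $j\le D$, since $2D+1<k$.

Put $R=\lceil k^{0.7}\rceil$. We claim that $M_{i+2R+1}\ge2M_i$ whenever $i+2R+1\le D-1$. Otherwise
$$\sum_{j=i+1}^{i+2R}(s_j+s_{j+1})\le2M_i.$$
We can then select $R$ of these indices $j$ with $s_j+s_{j+1}\le2M_i/R$, and hence with $s_js_{j+1}\le M_i^2/R^2$.

Set $g_0=1$. Let $g_{j+1}=g_j-1/R$ for selected $j$, and $g_{j+1}=g_j$ otherwise. Let $f=(-1)^jg_j$ on layer $j$, and $f=0$ on other components. Then
$$\mu M_i\le\mu\|f\|^2\le Q(f)\le M_i^2/R^3.$$
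This gives $R^3\le M_i/\mu=O(k^2)$, a contradiction. The claim follows.

Iterating the claim gives $M_{D-1}\ge\mu\,2^{\lfloor(D-2)/(2R+1)\rfloor}$. This tends to infinity with $k$, contradicting $M_{D-1}=O(1)$. $\square$

Only Proposition 8 and the hypothesis $q\ge\mu$ are used below.

## 5. An approximate homomorphism to $C_k$

### 5.1. Coordinates

Write $C=u_0u_1\dots u_{m-1}$, with indices in $\mathbb Z_m$. Let $|i|_m$ be the distance from $i$ to the nearest multiple of $m$. A shortest path from $u_i$ to $u_j$ forms an odd closed walk with one of the two arcs of $C$. Each arc has at most $m-|i-j|_m$ edges, so
$$|i-j|_m\le\operatorname{dist}(u_i,u_j)+b.$$

For each vertex $x$, let $t(x)=\operatorname{dist}(x,C)\le D$, and choose a nearest vertex $u_{p(x)}$ of $C$. Then
$$|p(x)-p(y)|_m\le t(x)+\operatorname{dist}(x,y)+t(y)+b.\tag{8}$$

Call an index $i$ *singular* if, for some $j$,
$$\operatorname{dist}(u_i,u_j)\le5\quad\text{and}\quad\operatorname{dist}(u_i,u_j)<|i-j|_m.$$
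In that case the shorter arc from $u_i$ to $u_j$ has at most $b+5$ edges. It has the same parity as the shortcut, because $b+10<k$.

Replacing edge-disjoint arcs of this kind by their shortcuts leaves an odd closed walk and saves at least two edges per arc. So at most $b/2$ such arcs are pairwise edge-disjoint. A maximal edge-disjoint family meets all the other such arcs, so there are $O(1)$ singular indices.

Define
$$V_i=N(u_{i-1})\cap N(u_{i+1}),$$
$$V_i'=\{x:\ x\text{ is joined to each of }u_{i-2},u_{i+2}\text{ by a walk with two edges}\}.$$
Then $u_i\in V_i\subseteq V_i'$. Put $U=\bigcup V_i$ and $U'=\bigcup V_i'$. If $x\in V_i'$, then $t(x)\le2$, and (8) gives $|p(x)-i|_m\le b+6$.

Since $G$ is triangle-free, a vertex with two neighbours on $C$ either lies in $U$ or is adjacent to some $u_i$ with $i$ singular. By (P1) and (P3),
$$z(V\setminus U)=O(1).\tag{9}$$

### 5.2. Windows

Put $W=\lceil k^{4/5}\rceil$, so that $D=o(W)$ and $W=o(k)$. Choose $\lfloor m/(8W+1)\rfloor=\Theta(k^{1/5})$ disjoint intervals $J=[i_J-4W,\,i_J+4W]$ in $\mathbb Z_m$, called *windows*. Within a window we treat indices as integers.

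The *core* of $J$ is the set of vertices $x$ with $|p(x)-i_J|_m\le2W$. Let $X_J$ be the set of core vertices outside $U'$.

Call $J$ *clean* if it contains no singular index and
$$z(\{x\notin U:p(x)\in J\})\le1/4.$$
By (9), all but $O(1)$ windows are clean.

**Lemma 9.** *Let $J$ be clean.*

*(i) If $x\in V_i'$ and $y\in V_j'$ are adjacent core vertices, then $|i-j|=1$.*

*(ii) A vertex $x\in X_J$ has neighbours in at most one of the sets $V_i$.*

*Proof.* By (8), all indices involved are within $3W$ of $i_J$. In particular they are not singular.

(i) Suppose $i\le j$. There is a walk with five edges from $u_{i-2}$ through $x,y$ to $u_{j+2}$, so $j-i+4\le5$. If $i=j$, there is a closed walk with five edges through $u_{i-2},x,y$, which is impossible.

(ii) Suppose $x$ has neighbours $y\in V_i$ and $y'\in V_j$ with $i<j$. The walk $u_{i-1},y,x,y',u_{j+1}$ shows that $j-i\le2$. If $j=i+1$, then $x,y,u_{i+1},u_i,y',x$ is a closed walk with five edges. If $j=i+2$, then $x\in V'_{i+1}$. Both are impossible. $\square$

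Choose a clean window $J_0$ that minimizes $z(X_{J_0})$, and rotate the indices so that $i_{J_0}=0$. Put
$$X=X_{J_0},\qquad\delta=z(X),\qquad\Lambda=2b+21.$$
By (9), $\delta=O(k^{-1/5})$. The integer $\Lambda$ is odd and is $O(1)$. Call an edge *exceptional* if it meets $X$, and *ordinary* otherwise. Edges inside $U$, including those of $C$, are ordinary.

### 5.3. Construction of the map

**Proposition 10.** *There is a map $h:V\to\mathbb Z_k$ such that:*

*(i) $h(y)-h(x)=\pm1$ for every ordinary edge $xy$;*

*(ii) for every exceptional edge $xy$, the difference $h(y)-h(x)$ is represented by an odd integer of absolute value at most $\Lambda$;*

*(iii) $h(u_{i+1})=h(u_i)+1$ for all but $b/2$ indices $i$.*

*Proof.* We unroll $G$ along $C$. Let $\widehat G$ have vertices $(x,a)$, where $a\in\mathbb Z$ and $a\equiv p(x)\pmod m$. Call $a$ the *position*. Join $(x,a)$ to $(y,a')$ when $xy\in E$ and $|a-a'|<m/2$. By (8), every edge then satisfies
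$$|a-a'|\le t(x)+t(y)+1+b\le 2D+1+b<W.\tag{10}$$

Walks in $G$ lift uniquely once the initial lift is chosen. Every vertex is joined to the two-way infinite path $((u_i,i))_{i\in\mathbb Z}$, so $\widehat G$ is connected. A walk in $G$ on which $p$ stays in $J_0$ lifts by taking all positions in $[-4W,4W]$.

Each edge $(x,a)(y,a')$ gives a closed walk in $G$ with $t(x)+1+t(y)+|a-a'|<k$ edges. This number must be even. So the parity of $a+t(x)$ is a proper $2$-colouring of $\widehat G$.

Let $T(x,a)=(x,a+m)$ and $o_s=(u_0,sm)$. Since $m$ is odd, a walk from $o_s$ to $o_{s+1}$ projects to an odd closed walk. It therefore has at least $k$ edges.

Give lifts of ordinary edges cost $1$, and lifts of exceptional edges cost $\Lambda$. Let $\omega(\xi,\xi')$ be the least cost of a walk from $\xi$ to $\xi'$. This metric is $T$-invariant.

**Claim.** *For every $s\ge1$, $\omega(o_0,o_s)\ge sk$.*

Take a walk from $o_0$ to $o_s$. For $0<j<s$, let $P_j$ be the segment that ends at the first vertex of position at least $jm+W$, and begins at the last earlier vertex of position at most $jm-W$. By (10), all positions on $P_j$ are within $2W$ of $jm$. These segments are disjoint and occur in order.

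We shall replace each $P_j$ by a walk through $o_j$, with the same ends, whose *number of edges* is at most the *cost* of $P_j$. The resulting walk visits $o_0,o_1,\dots,o_s$ in order, so it has at least $sk$ edges. This will prove the claim.

Translate $P_j$ by $T^{-j}$ and call the result $P$. Its vertices project into the core of $J_0$, so each projects into $U'$ or into $X$. Let $\nu$ be the number of exceptional edges of $P$, counted with multiplicity.

*Case $\nu=0$.* All vertices of $P$ project into $U'$. The first projects into some $V_i'$ with $i\le-2$, and the last into some $V'_{i'}$ with $i'\ge2$. By Lemma 9(i), $P$ has at least $i'-i$ edges.

Instead, take two steps to $u_{i+2}$, follow $C$ through $u_0$ to $u_{i'-2}$, and take two steps to the final vertex. This walk has exactly $i'-i$ edges. By (8), $p$ stays in $J_0$ along it, so it lifts as required.

*Case $\nu\ge1$.* We first show that $t(x)\le\nu+2$ at every vertex $(x,a)$ of $P$. If some vertex of $P$ projects into $U'$, follow $P$ from $(x,a)$ to the nearest such vertex. This uses only exceptional edges, which gives the bound. Otherwise all edges of $P$ are exceptional. Then (8), applied to the ends of $P$, gives $\nu\ge2W-2D-b\ge D\ge t(x)$.

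Now take an edge $(x,a)(y,a')$ of $P$ with $a\le0<a'$. By (10), $|a|\le2\nu+5+b$. Go from $x$ to $u_a$ by a shortest path, and then along $C$ to $u_0$. This takes at most $3\nu+7+b$ edges. By (8), $p$ stays in $J_0$ along this walk, so it lifts to a walk from $(x,a)$ to $o_0$.

Insert this walk and its reverse into $P$. The number of added edges is at most
$$6\nu+14+2b\le(\Lambda-1)\nu.$$
The right side is exactly the cost of $P$ minus its number of edges. This proves the claim.

Define
$$\hat h(\xi)=\min_{s\in\mathbb Z}\big(sk+\omega(o_s,\xi)\big).$$
By the claim and the triangle inequality, these integers are all at least $-\omega(o_0,\xi)$. So the minimum exists. From the definition,
$$\hat h(T\xi)=\hat h(\xi)+k,\qquad|\hat h(\xi)-\hat h(\xi')|\le\omega(\xi,\xi').$$
Since $k$, $m$ and all edge costs are odd, the parity of $\hat h(\xi)$ is the colour of $\xi$. Thus $\hat h$ changes by an odd integer along every edge. Reducing modulo $k$ gives a map $h$ on $V$ satisfying (i) and (ii).

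Along the lift of $C$ from $o_0$ to $o_1$, the function $\hat h$ makes $m$ steps of $\pm1$ with sum $k$. Exactly $b/2$ of them are negative, which gives (iii). $\square$

## 6. Proof of Theorem 5(b)

We need a sharp inequality for cycles with edge weights.

**Lemma 11.** *Let $c_j\ge0$ for $j\in\mathbb Z_k$, and put $g=(\prod_jc_j)^{1/k}$. There are complex numbers $\zeta_j$ of modulus $1$ such that*
$$\sum_jc_j|\zeta_j+\zeta_{j+1}|^2\le k\mu g.$$

*Proof.* Given $\theta_j\ge0$ with sum $\pi$, set $\zeta_0=1$ and $\zeta_{j+1}=-e^{i\theta_j}\zeta_j$. This is consistent because $k$ is odd, and $|\zeta_j+\zeta_{j+1}|=2\sin(\theta_j/2)$.

If $4c_j\le\mu g$ for some $j$, take that $\theta_j$ equal to $\pi$ and the others zero.

Otherwise the numbers $y_j=\sqrt{\mu g/(4c_j)}$ lie in $(0,1)$ and have geometric mean $\sin(\pi/(2k))$. The function $s\mapsto\arcsin(e^s)$ is convex for $s<0$, since the Taylor coefficients of $\arcsin$ are nonnegative. Jensen's inequality gives $\sum_j2\arcsin y_j\ge\pi$. Choose $0\le\theta_j\le2\arcsin y_j$ with sum $\pi$. Each term of the required sum is then at most $4c_jy_j^2=\mu g$. $\square$

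Take $h$ from Proposition 10. Put $L_j=h^{-1}(j)$ and $n_j=z(L_j)$, so that $\sum_jn_j=k$. The weight of the missing edges between consecutive classes is
$$\alpha_j=\sum_{x\in L_j,\ y\in L_{j+1},\ xy\notin E}z_xz_y.$$

**Step 1: comparison with a cycle.** Orient each exceptional edge $xy$ so that $h(y)=h(x)+a$, with $a$ odd and $1\le a\le\Lambda$. For any $\zeta:\mathbb Z_k\to\mathbb C$, an alternating telescoping sum and the Cauchy–Schwarz inequality give
$$|\zeta_{h(x)}+\zeta_{h(y)}|^2\le\Lambda\sum_{j=h(x)}^{h(x)+a-1}|\zeta_j+\zeta_{j+1}|^2.$$
Charge $\Lambda z_xz_y$ to each of these $a$ indices $j$, and let $\eta_j$ be the total charge at $j$. By (P1),
$$\sum_j\eta_j\le\Lambda^2\sum_{x\in X}z_xd_x=O(\delta)=o(1).\tag{11}$$

Put $c_j=n_jn_{j+1}-\alpha_j+\eta_j\ge0$. Then $Q(\zeta\circ h)\le\sum_jc_j|\zeta_j+\zeta_{j+1}|^2$. For $\zeta$ as in Lemma 11 we have $\|\zeta\circ h\|^2=k$. Hence
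$$\mu\le q\le\mu\Big(\prod_jc_j\Big)^{1/k}.\tag{12}$$

**Step 2: few edges are missing.** By (12), all $c_j$ are positive, and the numbers
$$\tau_j=\log c_j-(n_j+n_{j+1}-2)$$
have nonnegative sum. Let $\varphi(s)=s-1-\log s\ge0$.

If $\tau_j\ge-1$, then $c_j\ge e^{-3}$, so $n_jn_{j+1}\ge c_j-\eta_j\ge1/25$. For such $j$, the inequality $\log(1+s)\le s$ gives
$$\tau_j\le-\varphi(n_j)-\varphi(n_{j+1})-\frac{\alpha_j}{n_jn_{j+1}}+25\eta_j.\tag{13}$$
In particular $\tau_j\le25\eta_j$, and this last inequality is trivial when $\tau_j<-1$. Since $\sum_j\tau_j\ge0$, it follows from (11) that every $\tau_j\ge-o(1)$. So (13) holds for every $j$. Summing it yields
$$2\sum_j\varphi(n_j)+\sum_j\frac{\alpha_j}{n_jn_{j+1}}=O(\delta).\tag{14}$$
Consequently $n_j=1+o(1)$ uniformly in $j$, and
$$\sum_j\alpha_j=O(\delta).\tag{15}$$

**Step 3: $\delta=0$.** Call a window $J$ *good* if it is clean and $h(u_{i+1})=h(u_i)+1$ for all $i\in J$. By Proposition 10(iii), there are $\Omega(k^{1/5})$ good windows.

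Let $J$ be good and let $x\in X_J$. By (8), every neighbour $y$ of $x$ has $p(y)\in J$. So the neighbours of $x$ outside $U$ have weight at most $1/4$.

By Lemma 9(ii), the neighbours of $x$ in $U$, if any, lie in a single set $V_i$, with $i$ within $3W$ of $i_J$. Every vertex of $V_i$ is joined by ordinary edges to $u_{i-1}$ and $u_{i+1}$, whose $h$-values are $h(u_i)-1$ and $h(u_i)+1$. Hence $V_i\subseteq L_{h(u_i)}$, and therefore
$$d_x\le5/4+o(1).$$

The classes $L_{h(x)-1}$ and $L_{h(x)+1}$ have total weight $2+o(1)$. So the non-neighbours of $x$ in these classes have weight at least $1/2$. Multiply by $z_x$ and sum over all $x\in X_J$ and all good $J$. Each missing edge is counted at most twice, so
$$2\sum_j\alpha_j\ge\frac12\sum_{J\text{ good}}z(X_J)\ge\Omega(k^{1/5})\,\delta.$$
The last inequality uses the minimality in the choice of $J_0$. For large $k$, this is compatible with (15) only if $\delta=0$.

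**Conclusion.** All weights are positive, so $X$ is empty and there are no exceptional edges. Thus every edge of $G$ joins two consecutive classes $L_j,L_{j+1}$. By (14), $n_j=1$ and $\alpha_j=0$ for every $j$. So $G$ is a blow-up of $C_k$ in which every class has weight $1$. Finally, every $c_j$ equals $1$, and (12) gives $q=\mu$.

This proves Theorem 5(b), and hence Theorem 1. $\square$
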